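\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\T}{^\mathsf{T}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[1]{\langle #1\rangle}
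\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Sections and Principal Components at Nearly Optimal Cost]{Sections and Principal Components of Quiver Representations at Nearly Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seigal, Harrington and Nanda compute the sections of a quiver representation by passing to a rooted tree, and use them to define principal components. For $n_V$ vertices, $n_E$ edges and vector spaces of dimension at most $k$, their stated cost is $O(n_V(n_V+n_E)k^3)$. We give a randomised algorithm that builds such a tree, with one more vertex, in $\tO(n_Ek^2+n_V^2k^\omega)$ operations over any field. Over the reals, we project $m\geq n_Vk$ data points onto the space of sections in $\tO(n_Ek^2+n_Vmk^{\omega-1})$ arithmetic operations, whatever the prescribed accuracy or the conditioning. For bounded $k$ this is optimal up to logarithmic factors. The same method inverts a real $N\times N$ matrix with $z$ nonzero entries to any accuracy in $O(Nz)$ arithmetic operations.
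\end{abstract}

\maketitle

\section*{Introduction}

A {\bf section} of a quiver representation picks a vector at each vertex of a directed graph, in such a way that the linear map on every edge carries the vector at its source to the vector at its target. The following small quiver will serve as an illustration:
\[
u \;\underset{b}{\overset{a}{\rightleftarrows}}\; v \;\xrightarrow{\;\;c\;\;}\; y \;\xleftarrow{\;\;f\;\;}\; w .
\]
The sections of a representation $\bA_\bullet$ of a quiver $Q$ form a subspace $\Gamma(Q;\bA_\bullet)$ of the total space $\tot(\bA_\bullet)=\prod_v\bA_v$. This subspace has to be computed in several settings.
\begin{enumerate}
\item {\bf Sheaves:} it is the zeroth cohomology of a cellular sheaf \cite{CGN16}.
\item {\bf Persistence:} it is the limit of a diagram, and so it enters the generalised rank of a multiparameter persistence module \cite{DL26}.
\item {\bf Data analysis:} it consists of the measurements, or features, which respect prescribed linear relations between blocks of coordinates \cite{SHN21,SHN24}.
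\end{enumerate}
Seigal, Harrington and Nanda \cite[Theorem (A)]{SHN21} replace $Q$ by a rooted tree with one new vertex, and exhibit $\Gamma(Q;\bA_\bullet)$ as the image of the map $F$ given by composing along paths from the root. They then read off the principal components of a data set along $\bA_\bullet$ from a matrix pencil built out of $F$ \cite[Theorem (B)]{SHN21}.

\subsection*{This Paper}
We ask how much these two steps must cost. As in \cite{SHN21}, each scalar operation takes unit time. Suppose that $Q$ has $n_V$ vertices and $n_E$ edges, and put $k=\max_v\dim\bA_v$. Let $\sigma\leq n_V$ count the strongly connected components of $Q$ that receive no edge from another component. Fix $\omega>2$ such that $k\times k$ matrices can be multiplied in $O(k^\omega)$ operations; any $\omega>9/4$ will do \cite{Ope26,ABZ26}. Our algorithms are randomised and may err with a prescribed probability $\theta\leq 1/2$. The notation $\tO$ hides powers of $\log((n_V+n_E)k/\theta)$, and we set
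\[
\cT:=n_Ek^2+(n_V+\sigma^2)k^\omega .
\]

\begin{theorem*}[A]
Let $\bA_\bullet$ be a representation of $Q$ over a field $\K$.
\begin{enumerate}
\item In $\tO(\cT)$ operations one can compute $d=\dim\Gamma(Q;\bA_\bullet)$ and a representation of a rooted tree, on the vertices of $Q$ and two new ones, whose path map $F:\K^d\to\tot(\bA_\bullet)$ is an isomorphism onto $\Gamma(Q;\bA_\bullet)$.
\item If $\K=\R$ and $0<\eta<1$, then in $\tO(\cT)$ operations one can also compute a representation of a rooted tree with a single new vertex, whose path map satisfies $\|\widetilde Fx-Fx\|\leq\eta\|Fx\|$ for all $x$. The operation count does not depend on $\eta$.
\end{enumerate}
\end{theorem*}

\noindent The bound stated in \cite[\S5.3]{SHN21}, for a deterministic algorithm, is $O(n_V(n_V+n_E)k^3)$. Thus the price of an edge falls from $n_Vk^3$ to about $k^2$, which is the price of reading its matrix. The remaining term falls from $n_V^2k^3$ to at most $n_V^2k^\omega$, and is nearly linear in $n_V$ when $\sigma\leq\sqrt{n_V}$.

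Our second result concerns real data. Let $P$ be the orthogonal projection of $\tot(\bA_\bullet)\simeq\R^n$ onto $\Gamma(Q;\bA_\bullet)$. Principal components along $\bA_\bullet$ are ordinary principal components of the projected data, so the task is to apply $P$ to many vectors. Although $P$ is a dense matrix, this costs little more than sending the same vectors along the edges of a tree. Norms of matrices are Frobenius norms unless marked otherwise.

\begin{theorem*}[B]
Given a real representation $\bA_\bullet$, any $n\times m$ matrix $Y$ and any $0<\eta<1$, one can compute $\widetilde Y$ with $\|\widetilde Y-PY\|\leq\eta\|Y\|$ in
\[
\tO\left(\cT+n_Vmk^{\omega-1}\right)
\]
operations, independently of $\eta$ and of the entries of $\bA_\bullet$ and $Y$. For bounded $k$ and $m\geq\sigma$ this is $\tO(n_E+n_Vm)$, and $\Omega(n_E+n_Vm)$ operations are necessary.
\end{theorem*}

Both real statements come from one device. We couple $m$ linear systems by a small parameter, so that the solution of the first encodes all the others. We then solve the first system and decode the rest, at the price of one matrix-vector product each. In particular, a real $N\times N$ matrix with $O(N)$ nonzero entries can be inverted to any accuracy in $O(N^2)$ operations (Corollary \ref{cor:inverse}).

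Two limitations should be stated. The decoding uses numbers of high precision, so we make no claim about bit complexity or numerical stability. And we have not achieved the bound $\tO(\cT)$ for a tree that is exact and has only one new vertex, except in the ranges of Remark \ref{rmk:explicit}. We return to this question in \S\ref{sec:exact}, where we also point out a step that is not accounted for in the complexity analysis of \cite{SHN21}.

\subsection*{Related Work}
The space of sections is the kernel of a sparse matrix, so general algorithms apply. The method of Cheung, Kwok and Lau \cite{CKL13} gives a basis in $\tO(n_Ek^2+n_V^\omega k^\omega)$ operations. Over large prime fields, the solver of Fischer and Schmidt \cite{FS26} gives the dimension, or one random section, in $\tO(n_Ek^2+n_V^2k^3)$ operations. For the whole inverse or kernel of an $N\times N$ matrix with $O(N)$ nonzero entries, the best bounds known to us are $\tO(N^{3-1/(\omega-1)})$, due to Eberly, Giesbrecht, Giorgi, Storjohann and Villard \cite{EGG07}, and its refinement by Casacuberta and Kyng \cite{CK22}. These algorithms are exact, but they reach exponent $2$ only if matrix multiplication does. We are not aware of an earlier quadratic bound for the approximate inverse of a general sparse matrix. For the bit complexity of a single sparse system, see \cite{Kel26}. Closer to quivers, Dey and Lesnick \cite{DL26} speed up limits of commutative diagrams by shrinking the indexing poset, and \cite{SHN24} studies approximate sections through a Laplacian.

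Several of our ingredients are known. The Lanczos process with random preconditioners, over arbitrary fields, is developed in \cite{EK97,Ebe04}; see also \cite{Wie86,KS91,CEK02}. We prove the version that we need. The sampling in \S\ref{sec:sparse} follows Clarkson \cite{Cla95}, and is the scheme used for sparse systems in \cite{FS26}. Theorem (A)(1) combines these tools with the block structure of a representation. Saving operations by means of a small parameter is the principle behind Bini's approximate algorithms \cite{Bin80}. Our coupled systems form a Sylvester equation, and reducing such an equation to the inversion of one matrix polynomial is classical \cite{Jam68}. The step that we believe to be new is to use this reduction for arbitrarily many unrelated right-hand sides; the Lanczos methods of \cite{Saa87}, by contrast, are meant for right-hand sides that are close to one another. The description of constrained principal components by projection goes back to \cite{Rao64,Gol73}.

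\subsection*{Organisation}
In \S\ref{sec:forest} we express sections through their values at $\sigma$ roots. \S\ref{sec:lanczos} sets up the Lanczos process, \S\ref{sec:sparse} uses it to discard most of the compatibility equations, and \S\ref{sec:sections} proves the first part of Theorem (A). The coupling device and the second part of Theorem (A) appear in \S\ref{sec:couple}. The upper and lower bounds of Theorem (B) are proved in \S\ref{sec:pcs} and \S\ref{sec:lower}. Lastly, \S\ref{sec:exact} discusses the obstacles to exact explicit bases.

\section{Sections and Spanning Forests}\label{sec:forest}

Fix a finite quiver $Q=(s,t:E\to V)$, in which loops and parallel edges are allowed. A representation $\bA_\bullet$ over $\K$ is given by a space $\bA_v=\K^{\dim\bA_v}$ for each vertex and a matrix $\bA_e:\bA_{s(e)}\to\bA_{t(e)}$ for each edge. An element $\gamma$ of $\tot(\bA_\bullet)$ is a section if $\bA_e\gamma_{s(e)}=\gamma_{t(e)}$ for all $e$. We abbreviate $\Gamma=\Gamma(Q;\bA_\bullet)$.

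Choose vertices $\rho_1,\ldots,\rho_\sigma$, one in each strongly connected component that receives no edge from outside. Every vertex can be reached from some $\rho_i$, so breadth-first search yields a spanning forest of $\sigma$ directed trees with these roots. All this takes $O(n_V+n_E)$ steps. Write $\rho(v)$ for the root of the tree containing $v$, and $\phi_v:\bA_{\rho(v)}\to\bA_v$ for the composite along the path in that tree. At a root, $\phi_v$ is the identity.

\begin{definition}
The {\bf root space} is $R:=\prod_i\bA_{\rho_i}$, of dimension $N\leq\sigma k$. The {\bf extension map} $\phi:R\to\tot(\bA_\bullet)$ is given by $(\phi x)_v=\phi_vx_{\rho(v)}$. A {\bf constraint} is a coordinate of one of the maps
\[
x\longmapsto\bA_e(\phi x)_{s(e)}-(\phi x)_{t(e)},\qquad e\in E.
\]
We write $\Phi\subset R$ for the common kernel of the constraints.
\end{definition}

There are at most $n_Ek$ constraints, and each involves at most two factors of $R$.

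\begin{example}
The quiver in the Introduction has $\sigma=2$. Take the roots $u,w$ and the forest with edges $a,c$. Then $\Phi$ consists of the pairs $(x_u,x_w)$ with $\bA_b\bA_ax_u=x_u$ and $\bA_fx_w=\bA_c\bA_ax_u$.
\end{example}

The next observation is implicit in \cite[\S\S2--4]{SHN21}.

\begin{proposition}\label{prop:forest}
The map $\phi$ restricts to an isomorphism $\Phi\simeq\Gamma$.
\end{proposition}
\begin{proof}
Restriction to the roots is a left inverse of $\phi$. Compatibility along the forest forces every section to be of the form $\phi x$, and $\phi x$ is a section exactly when $x\in\Phi$.
\end{proof}

We assume $N\geq1$ from now on, since otherwise $\Gamma=0$. We never write out all the constraints, which would cost $n_Ek^\omega$. The following operations suffice.

\begin{lemma}\label{lem:costs}
The matrices $\phi_v$ can be computed in $O(n_Vk^\omega)$ operations. Given them, one can
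\begin{enumerate}
\item evaluate all the constraints at one vector in $O((n_V+n_E)k^2)$ operations;
\item write $h$ chosen constraints as the rows of a sparse matrix $G$ in $O((n_V+h/k)k^\omega)$ operations; and
\item multiply $G$ or $G\T$ by a matrix with $k$ columns in $O((\sigma+h/k)k^\omega)$ operations.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\phi_v$ takes one matrix product. For (1), form $\phi x$ and apply each $\bA_e$ to one vector. For (2), suppose that $h_u$ of the chosen constraints come from edges with source $u$. Stack the corresponding rows of the matrices $\bA_e$ and multiply by $\phi_u$. This takes $\lceil h_u/k\rceil$ products of $k\times k$ matrices, and the other half of each constraint is a row of some $\phi_v$. For (3), if $h_i$ rows of $G$ involve $\bA_{\rho_i}$, then that block of columns is handled by $\lceil h_i/k\rceil$ such products. Finally $\sum_uh_u=h$ and $\sum_ih_i\leq2h$.
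\end{proof}

We now fix our conventions on randomness. Put $\nu=(n_V+n_E)k/\theta$. Random scalars are drawn independently and uniformly from a set $\Sigma$ of $\lceil\nu^c\rceil$ nonzero elements of a field $\LL$, where $c$ is a large absolute constant. If $\K$ has enough elements, then $\LL=\K$; for $\K=\R$ we take $\Sigma=\{1,\ldots,\lceil\nu^c\rceil\}$. Otherwise $\LL$ is an extension of the finite field $\K$ of degree $O(\log\nu)$, which costs a factor $\tO(1)$ and changes no ranks. By the Schwartz--Zippel lemma, a nonzero polynomial of degree $\delta$ vanishes at random scalars with probability at most $\delta/|\Sigma|$. Events of probability at most $\nu^{O(1)}/|\Sigma|$, with exponent independent of $c$, are called {\bf negligible}. We will meet $\tO(1)$ of them, and choose $c$ so that their total probability is at most $\theta/3$. An algorithm that is asked to invert a singular matrix stops and fails.

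\section{Lanczos Frames}\label{sec:lanczos}

In this section $B$ is a symmetric $N\times N$ matrix of rank $r$ over $\LL$. Put $b=\lceil N/k\rceil$. A {\bf block cost} for $B$ is a number $\beta\geq bk^\omega$ such that $B$ can be multiplied by any $N\times k$ matrix in $O(\beta)$ operations. Recall that ranks and inverses of $k\times k$ matrices cost $O(k^\omega)$ \cite{IMH82}.

\begin{definition}
The matrix $B$ is {\bf regular} if there are indices $i_1,\ldots,i_r$ such that the principal minor of $B$ on $\{i_1,\ldots,i_j\}$ is nonzero and of order $j$, for every $j\leq r$.
\end{definition}

\begin{lemma}\label{lem:regular}
Real positive semidefinite matrices are regular. If $G$ is any matrix with $N$ columns and $\Lambda$ is a random diagonal matrix, then with probability at least $1-N^2/|\Sigma|$ the matrix $G\T\Lambda G$ is regular and has the same kernel as $G$.
\end{lemma}
\begin{proof}
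Let the columns $i_1,\ldots,i_r$ form a basis for the image of $G$, and put $J=\{i_1,\ldots,i_j\}$. By the Cauchy--Binet formula, the principal minor of $G\T\Lambda G$ on $J$ is
\[
\sum_{|I|=j}(\det G_{I,J})^2\prod_{i\in I}\Lambda_{ii}.
\]
This is a nonzero polynomial of degree $j$. If all $r$ of these minors are nonzero, then $G\T\Lambda G$ has rank $r$, and the second claim follows. Over $\R$ they are positive at $\Lambda=\id$, which gives the first claim.
\end{proof}

Draw a random diagonal $N\times N$ matrix $\Omega$ and a random $N\times k$ matrix $Z$, and set $M=\Omega B$. Since $BM$ is symmetric, $M$ is self-adjoint for the pairing $\ip{X,X'}=X\T BX'$. Let $\cK$ consist of the first $r$ columns of $[Z\mid MZ\mid M^2Z\mid\cdots]$.

\begin{lemma}\label{lem:generic}
If $B$ is regular, then with probability at least $1-6N^3/|\Sigma|$ all leading principal minors of $\ip{\cK,\cK}$ and $\ip{\cK,M\cK}$ are nonzero.
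\end{lemma}
\begin{proof}
The entries of these two matrices have degree at most $2r+1$ in the entries of $\Omega$ and $Z$, so the product of the $2r$ minors has degree at most $6N^3$. It suffices to show that this product is nonzero at one point, over some extension of $\LL$. Set to zero the rows of $\Omega$ and $Z$ outside $\{i_1,\ldots,i_r\}$. This replaces $B$ by a principal submatrix, so we may assume that $r=N$ and that all leading principal minors of $B$ are nonzero.

Take $\Omega=\mathrm{diag}(\tau,\tau^2,\ldots,\tau^r)$, over an algebraic closure of the valued field $\LL((\tau))$. The $j$-th elementary symmetric function of the eigenvalues of $M$ is
\[
\sum_{|I|=j}\tau^{\sum_{i\in I}i}\det B_{I,I},
\]
which has valuation exactly $1+\cdots+j$. By the Newton polygon, the eigenvalues $\mu_1,\ldots,\mu_r$ have valuations $1,\ldots,r$. Hence they are distinct and nonzero. Corresponding eigenvectors $x_l$ are orthogonal for our pairing by self-adjointness, and $c_l:=\ip{x_l,x_l}$ is nonzero because $B$ is invertible.

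Let the $a$-th column of $Z$ be $z_a=\sum_{l\equiv a}w_lx_l$, where congruences are modulo $k$ and the $w_l$ are new indeterminates. Then $\ip{z_a,M^iz_{a'}}$ vanishes for $a\neq a'$, and equals $\sum_{l\equiv a}c_lw_l^2\mu_l^i$ for $a=a'$. So for $\iota\in\{0,1\}$, the leading minor of order $j$ of $\ip{\cK,M^\iota\cK}$ is a product of Hankel determinants, one for each $a$, of order $g_a=\#\{l\leq j: l\equiv a\}$. By the Cauchy--Binet formula, the $a$-th factor is
\[
\sum_I\;\prod_{l\in I}c_lw_l^2\mu_l^\iota\prod_{l<l'\text{ in }I}(\mu_l-\mu_{l'})^2,
\]
where $I$ runs over the $g_a$-element subsets of $\{l\leq r: l\equiv a\}$. This is a nonempty sum of distinct monomials in the $w_l$, with nonzero coefficients.
\end{proof}

\begin{definition}
A {\bf frame} for $B$ consists of a diagonal matrix $\Omega$ with diagonal entries in $\Sigma$, an $N\times r$ matrix $U$, and the matrices
\[
\Delta=\ip{U,U}\qquad\text{and}\qquad H=\ip{U,MU},
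\]
where $M=\Omega B$. We require $\Delta$ to be block diagonal and $H$ to be block tridiagonal, and the leading principal minors of both to be nonzero. The blocks have size $k$, except that the last may be smaller.
\end{definition}

\begin{proposition}\label{prop:frame}
Let $B$ be regular with block cost $\beta$. With probability at least $1-6N^3/|\Sigma|$, one obtains $r$ and a frame for $B$ in $O(b\beta)$ operations.
\end{proposition}
\begin{proof}
Put $U_0=Z$ and $\Delta_j=\ip{U_j,U_j}$. As long as $\Delta_j$ is invertible, define
\[
U_{j+1}=MU_j-U_j\Delta_j^{-1}\ip{U_j,MU_j}-U_{j-1}\Delta_{j-1}^{-1}\ip{U_{j-1},MU_j},
\]
omitting the last term when $j=0$. The blocks are mutually orthogonal, by induction. Indeed, $U_{j+1}$ is orthogonal to $U_j$ and $U_{j-1}$ by construction. For $i\leq j-2$, the columns of $MU_i$ lie in the span of those of $U_0,\ldots,U_{i+1}$, so
\begin{equation}\label{eq:tri}
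\ip{U_i,MU_j}=\ip{MU_i,U_j}=0,
\end{equation}
and therefore $\ip{U_i,U_{j+1}}=0$.

Let $q$ be the first index for which $\Delta_q$ is singular. The Gram matrix of $[U_0\mid\cdots\mid U_q]$ is block diagonal, singular, and of rank $qk+\rk\Delta_q\leq r$. In particular $q\leq b$. Moreover, $[U_0\mid\cdots\mid U_q]$ equals $[Z\mid\cdots\mid M^qZ]$ times a unit upper triangular matrix, and such a factor preserves the leading principal minors of a Gram matrix. On the event of Lemma \ref{lem:generic}, these minors are thus nonzero up to order $\min\{r,(q+1)k\}$. It follows that $r<(q+1)k$ and $qk+\rk\Delta_q=r$.

Let $U$ consist of the first $r$ columns of $[U_0\mid\cdots\mid U_q]$. It equals $\cK$ times a unit upper triangular matrix, so Lemma \ref{lem:generic} and \eqref{eq:tri} show that we have a frame. Each of the $q+1$ steps, including the computation of the blocks of $\Delta$ and $H$, costs $O(\beta+bk^\omega)=O(\beta)$.
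\end{proof}

\begin{corollary}\label{cor:ginv}
Given a frame, put $B^-=U\Delta^{-1}U\T$. Then $BB^-B=B$, and $\id-B^-B$ has image $\ker B$. If $W$ also has block cost $\beta$, then $\tr(WB^-)$ can be computed in $O(b\beta)$ operations.
\end{corollary}
\begin{proof}
Since $BU$ has rank $r$, we have $\LL^N=\im U\oplus\ker B$. The map $B^-B$ is the identity on the first summand and zero on the second. The trace is the sum of $\tr(\Delta_j^{-1}U_j\T WU_j)$ over the blocks of the frame.
\end{proof}

\section{The Sparse Reduction}\label{sec:sparse}

The Lanczos process multiplies by $B$ about $\sigma$ times, and we cannot afford to visit every edge each time. We therefore look for a short list of constraints that implies all the others.

\begin{proposition}\label{prop:sparse}
In $\tO(\cT)$ operations one can select $\tO(N)$ constraints whose matrix $G$ has kernel $\Phi$. Apart from negligible events, this fails with probability at most $\theta/3$.
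\end{proposition}
\begin{proof}
Start with no rows, and call a constraint {\em violated} if it is not in the row space of the current $G$. In each round we draw $2N$ violated constraints, uniformly and with replacement, and append them to $G$. We stop when none is violated, or after $\lceil\log_2(3\nu)\rceil$ rounds.

Fix a round, and imagine that its draws continue indefinitely. Let $\pi_j$ be the probability that draw $j+1$ lies outside the span of the old rows and the first $j$ draws. The $\pi_j$ are non-increasing. Their sum is the expected gain in rank, which is at most $N$, so $\pi_{2N}\leq1/2$. But $\pi_{2N}$ is also the expected fraction of the violated constraints that are still violated after the round. The expected number of violated constraints at the end is therefore at most $n_Ek/(3\nu)\leq\theta/3$.

It remains to list the violated constraints in each round. By Lemma \ref{lem:costs}, we can form $G$ in $\tO(n_Vk^\omega)$ operations, and $B=G\T\Lambda G$ has block cost $\tO(\sigma k^\omega)$. Since $b\leq\sigma$, Lemma \ref{lem:regular} and Proposition \ref{prop:frame} give a frame for $B$ in $\tO(\sigma^2k^\omega)$ operations. Draw a random vector $w$, and evaluate every constraint at $x=w-U\Delta^{-1}U\T Bw$. This takes $\tO(\cT)$ operations. By Corollary \ref{cor:ginv}, the map $w\mapsto x$ has image $\ker G$. So a constraint that is not violated vanishes at $x$, whereas a violated one is a nonzero linear form in $w$. Outside an event of probability at most $n_Ek/|\Sigma|$, the violated constraints are exactly those which are nonzero at $x$.
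\end{proof}

\section{The Space of Sections}\label{sec:sections}

We single out a basis of $\Phi$ by imposing $d$ further equations. These should be cheap to evaluate, and should have coefficients in $\K$ even when $\K$ is small.

\begin{lemma}\label{lem:normal}
Suppose $d\geq1$. Let $C$ be a $d\times N$ matrix with $C_{ij}=c_{i+j}$ for $i<d$ and with an unrestricted last row. Draw its parameters from $\Sigma$ if $\LL=\K$, and uniformly from $\K$ otherwise. Then $C$ is injective on $\Phi$ with probability at least $1/4$.
\end{lemma}
\begin{proof}
Suppose that $\LL=\K$. Choose a basis of $\Phi$ whose vectors have their last nonzero entries in positions $j_1<\cdots<j_d$. In this basis, the determinant of $C|_\Phi$ is a polynomial of degree at most $d$, and it suffices to show that it is nonzero. Specialise the last row to $C_{dj}=c_{d+j}$. Then $c_{d+j_d}$ occurs only in entry $(d,d)$. Its coefficient in the determinant is a nonzero multiple of the leading minor of order $d-1$, which is nonzero by induction.

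Now suppose that $\K$ has $q$ elements, and let $C'$ consist of the first $d-1$ rows. If $x$ has its last nonzero entry in position $j$, then $(C'x)_i$ involves $c_{i+j}$ and no later parameter. So $C'x$ is uniformly distributed in $\K^{d-1}$. The number $\xi$ of nonzero vectors in $\Phi\cap\ker C'$ therefore has mean less than $q$, and it is always at least $q-1$. Markov's inequality for $\xi-(q-1)$ shows that $\xi\geq q^2-1$ with probability at most $1/(q^2-q)\leq1/2$. Otherwise $\Phi\cap\ker C'$ is a line, on which the last row of $C$ is nonzero with probability $1-1/q\geq1/2$.
\end{proof}

When $C$ is injective on $\Phi=\ker G$, there is a unique $N\times d$ matrix $F_0$ with
\begin{equation}\label{eq:F0}
GF_0=0\qquad\text{and}\qquad CF_0=\id_d .
\end{equation}
Its entries lie in $\K$, and its columns form a basis of $\Phi$.

\begin{theorem}\label{thm:exact}
With probability at least $1-\theta$, one can compute in $\tO(\cT)$ operations the dimension $d$ and two matrices $F_1,F_2$ over $\K$ such that the columns of $F_2F_1$ form a basis of $\Phi$. The matrix $F_2$ has $\tO(N)$ columns.
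\end{theorem}
\begin{proof}
Take $G$ from Proposition \ref{prop:sparse}. Lemma \ref{lem:regular} and Proposition \ref{prop:frame} give its rank, and hence $d$. Assume $d\geq1$, since otherwise we are done. Draw $C$ as in Lemma \ref{lem:normal} and random diagonal matrices $\Lambda,\Lambda'$, and set
\begin{equation}\label{eq:B}
B=G\T\Lambda G+C\T\Lambda'C .
\end{equation}
Multiplying a vector by $C$ or $C\T$ reduces to a product of polynomials, which costs $\tO(N)$ \cite{CK91}. So $B$ has block cost $\tO(\sigma k^\omega)$. Apply Lemma \ref{lem:regular} to the matrix obtained by stacking $G$ and $C$. Outside negligible events we get a frame for $B$ in $\tO(\sigma^2k^\omega)$ operations, and $B$ has rank $N$ exactly when $C$ is injective on $\Phi$. After $O(\log(3/\theta))$ attempts we have found such a $C$, except with probability $\theta/3$.

By \eqref{eq:F0} we have $BF_0=C\T\Lambda'$, and by Corollary \ref{cor:ginv} we have $B^{-1}=U\Delta^{-1}U\T$. Hence
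\[
F_0=UU',\qquad\text{where}\quad U'=\Delta^{-1}(CU)\T\Lambda' .
\]
Forming $CU$ costs $\tO(N^2)$, and applying the block diagonal matrix $\Delta^{-1}$ costs $O(\sigma^2k^\omega)$. If $\LL=\K$, take $F_2=U$ and $F_1=U'$.

Otherwise, let $\zeta_1=1,\zeta_2,\ldots,\zeta_g$ be a basis of $\LL$ over $\K$, and let $\psi:\LL\to\K$ extract the coefficient of $\zeta_1$. Write $U=\sum_a\zeta_aU^{(a)}$ with each $U^{(a)}$ over $\K$. Applying $\psi$ entrywise gives $F_0=\psi(F_0)=\sum_aU^{(a)}\psi(\zeta_aU')$. So we place the $U^{(a)}$ side by side to get $F_2$, and stack the $\psi(\zeta_aU')$ to get $F_1$.
\end{proof}

\begin{proof}[Proof of Theorem (A)(1)]
Adjoin to the spanning forest two vertices $\rho$ and $\rho'$, an edge $\rho\to\rho'$, and an edge $\rho'\to\rho_i$ for each $i$. The first edge carries $F_1$, and the others carry the blocks of rows of $F_2$. Composing along the paths from $\rho$ to the vertices of $Q$ gives $F=\phi F_2F_1$, which is an isomorphism onto $\Gamma$ by Proposition \ref{prop:forest}.
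\end{proof}

\begin{remark}\label{rmk:explicit}
Multiplying out $F_2F_1$ in blocks of size $d$ removes the vertex $\rho'$, at a cost of $\tO(N^2d^{\omega-2})$. This is within $\tO(\cT)$ if $d=O(k)$ or $\sigma^\omega=O(n_V)$. The second case includes every quiver in which one vertex reaches all the others. Writing down the whole matrix $F=\phi F_0$ then takes a further $O(n_V\lceil d/k\rceil k^\omega)$ operations.
\end{remark}

\section{Coupled Linear Systems}\label{sec:couple}

Let $B$ be an invertible symmetric $N\times N$ matrix with a frame and block cost $\beta$. We want $B^{-1}Y$ for an $N\times m$ matrix $Y$, but we can only afford to multiply by the dense matrix $U$ a bounded number of times. Pad $Y$ with zero columns, and cut it into $\ell=\lceil m/k\rceil$ blocks $Y_1,\ldots,Y_\ell$ of $k$ columns each. The blocks of $B^{-1}Y$ solve the separate systems $MX_j=\Omega Y_j$.

\begin{definition}
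For a scalar $\epsilon$, the {\bf coupled solution} $X(\epsilon)=[X_1\mid\cdots\mid X_\ell]$ is determined by
\begin{equation}\label{eq:coupled}
MX_j=\Omega Y_j+\epsilon X_{j+1}\quad\text{for }1\leq j\leq\ell,\qquad X_{\ell+1}=0 .
\end{equation}
\end{definition}

The entries of $X(\epsilon)$ are polynomials in $\epsilon$, and $X(0)=B^{-1}Y$. When $\epsilon\neq0$, the equations \eqref{eq:coupled} can also be read in the direction of increasing $j$, where they involve $M$ but not its inverse.

\begin{proposition}\label{prop:couple}
For any $\epsilon\neq0$, the matrix $X(\epsilon)$ can be computed in $O((b+\ell)\beta)$ operations.
\end{proposition}
\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item {\bf Encode.} Put $\Xi_1=\Omega Y_1$, and $\Xi_j=M\Xi_{j-1}+\epsilon^{j-1}\Omega Y_j$ for $2\leq j\leq\ell$.
\item {\bf Solve.} Put $X_1=U(H^{-1}\Delta)^\ell\Delta^{-1}U\T B\,\Xi_\ell$, evaluated from right to left.
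\item {\bf Decode.} Put $X_{j+1}=\epsilon^{-1}(MX_j-\Omega Y_j)$ for $1\leq j<\ell$.
\end{enumerate}
Back substitution in \eqref{eq:coupled} shows that the first block of the coupled solution is
\[
\sum_{j=1}^\ell\epsilon^{j-1}M^{-j}\Omega Y_j=M^{-\ell}\sum_{j=1}^\ell\epsilon^{j-1}M^{\ell-j}\Omega Y_j=M^{-\ell}\,\Xi_\ell .
\]
Here $U$ is square, with $U^{-1}=\Delta^{-1}U\T B$ and $U^{-1}MU=\Delta^{-1}H$. So the second step computes $M^{-\ell}\Xi_\ell$. The third step is a rearrangement of \eqref{eq:coupled}, and the output is therefore correct.

The first and third steps cost $O(\ell\beta)$. In the second, the products with $B$, $U\T$ and $U$ occur once each and cost $O(\beta+b^2k^\omega)$. The block tridiagonal matrix $H$ has nonzero leading principal minors, so block elimination writes it as a product of two invertible block bidiagonal matrices in $O(bk^\omega)$ operations. Each of the $\ell$ applications of $H^{-1}\Delta$ to an $N\times k$ matrix then costs $O(bk^\omega)$. The claim follows from $bk^\omega\leq\beta$.
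\end{proof}

Taking $\epsilon$ to be an indeterminate gives an approximate algorithm for $B^{-1}Y$ over any field, in the sense of \cite{Bin80}. Over $\R$, the frame itself tells us how small $\epsilon$ must be.

\begin{proposition}\label{prop:real}
Let $B$ be real and positive definite, and let $0<\eta<1$. Given a frame, one can compute $X$ with $\|X-B^{-1}Y\|\leq\eta\|B^{-1}Y\|$ in $O((b+\ell)\beta)$ operations.
\end{proposition}
\begin{proof}
Compute $\tr B^{-1}$ by Corollary \ref{cor:ginv}, and take $X=X(\epsilon)$ with $\epsilon=\eta/(2\tr B^{-1})$. The diagonal entries of $\Omega$ are at least $1$, so $\|M^{-1}\|_{\rm op}\leq\tr B^{-1}$. By \eqref{eq:coupled}, the $j$-th block of $X-X(0)$ is $\epsilon M^{-1}X_{j+1}$. Hence
\[
\|X-X(0)\|\leq\tfrac\eta2\|X\|\leq\tfrac\eta2\|X(0)\|+\tfrac12\|X-X(0)\|,
\]
which rearranges to the desired inequality.
\end{proof}

\begin{corollary}\label{cor:inverse}
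Let $G$ be an invertible real $N\times N$ matrix with $z$ nonzero entries. For any $0<\eta<1$, one can compute $X$ with $\|X-G^{-1}\|\leq\eta\|G^{-1}\|$ in an expected number of $O(Nz)$ operations. The output is always correct, and the implied constant is absolute.
\end{corollary}
\begin{proof}
Take $B=G\T G$, $Y=G\T$ and $k=1$, so that $\beta=z$ is a block cost. With $|\Sigma|=12N^3$, the process of Proposition \ref{prop:frame} returns $N$ columns with probability at least $1/2$. Whenever it does, $\Delta$ and $H=(BU)\T\Omega(BU)$ are positive definite, so we have a frame. Repeat until this happens, and apply Proposition \ref{prop:real}.
\end{proof}

\begin{proof}[Proof of Theorem (A)(2)]
Over $\R$ the matrix $B$ of \eqref{eq:B} is positive definite, and $F_0=B^{-1}Y$ for $Y=C\T\Lambda'$. Compute
\[
a=(1+\|\phi\|^2)(1+\|C\|^2)(1+\|Y\|^2)(1+\tr B^{-1}),
\]
which is an upper bound for $\|\phi\|\|C\|\|F_0\|$. Since $b,\ell\leq\sigma$, Proposition \ref{prop:real} gives $\widetilde F_0$ with $\|\widetilde F_0-F_0\|\leq(\eta/a)\|F_0\|$ in $\tO(\sigma^2k^\omega)$ operations. Join a single new root to the $\rho_i$ by the blocks of rows of $\widetilde F_0$, so that the path map is $\widetilde F=\phi\widetilde F_0$. As $\phi$ does not decrease lengths, \eqref{eq:F0} gives $\|x\|\leq\|C\|\|Fx\|$. Therefore
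\[
\|\widetilde Fx-Fx\|\leq\frac{\eta}{a}\,\|\phi\|\|F_0\|\|C\|\|Fx\|\leq\eta\|Fx\|. \qedhere
\]
\end{proof}

\section{Principal Components via Projection}\label{sec:pcs}

In this section $\K=\R$, and $\tot(\bA_\bullet)\simeq\R^n$ carries the standard inner product. Take $G$ from Proposition \ref{prop:sparse} and set
\[
L=G\T G\qquad\text{and}\qquad W=\phi\T\phi .
\]
Then $L$ is positive semidefinite with kernel $\Phi$. The trees of the forest are disjoint, so the positive definite matrix $W$ is block diagonal, with one block for each root. It can be formed in $O(n_Vk^\omega)$ operations. Both matrices have block cost $\tO(\sigma k^\omega)$.

\subsection{Projecting onto the sections}
We replace the constraints by a penalty. Its weight depends on the smallest nonzero eigenvalue of $W^{-1}L$, which a frame allows us to bound.

\begin{lemma}\label{lem:penalty}
Given a frame for $L$, put $\kappa=\tr(WL^-)$ and $B=W+(2\kappa/\eta)L$. Then $B$ is positive definite, and
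\[
\|\phi B^{-1}\phi\T\|_{\rm op}\leq1\qquad\text{and}\qquad\|\phi B^{-1}\phi\T-P\|_{\rm op}\leq\eta/2 .
\]
\end{lemma}
\begin{proof}
The matrix $L^-$ is positive semidefinite, so $\kappa\geq0$ and $B$ is positive definite. Choose a basis $x_1,\ldots,x_N$ of $R$ that is orthonormal for $W$ and satisfies $Lx_i=\mu_iWx_i$. The vectors $\phi x_i$ are orthonormal, and by Proposition \ref{prop:forest} those with $\mu_i=0$ form a basis of $\Gamma$. Moreover,
\[
\phi B^{-1}\phi\T=\sum_i\frac{(\phi x_i)(\phi x_i)\T}{1+2\kappa\mu_i/\eta}.
\]
It therefore suffices to show that $\kappa\mu_i\geq1$ whenever $\mu_i>0$. The identity $L=LL^-L$ gives $\mu_i=\mu_i^2\,x_i\T WL^-Wx_i$. Since $\sum_jx_jx_j\T=W^{-1}$, we obtain
\[
\frac1{\mu_i}\leq\sum_jx_j\T WL^-Wx_j=\tr(WL^-)=\kappa . \qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem (B)]
By Lemma \ref{lem:regular}, both $L$ and the matrix $B$ of Lemma \ref{lem:penalty} are regular. So Proposition \ref{prop:frame} and Corollary \ref{cor:ginv} give a frame for $L$, the number $\kappa$, and a frame for $B$, in $\tO(\sigma^2k^\omega)$ operations. Apply Proposition \ref{prop:real} to $B$ and $\phi\T Y$, with accuracy $\eta/(2\tr W)$. Call the result $X$, and output $\widetilde Y=\phi X$.

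We have $\|\phi\|\leq\|\phi\|^2=\tr W$. Since $\phi$ does not decrease lengths, Lemma \ref{lem:penalty} gives $\|B^{-1}\phi\T Y\|\leq\|Y\|$. Hence
\[
\|\widetilde Y-PY\|\leq\|\phi\|\,\|X-B^{-1}\phi\T Y\|+\|(\phi B^{-1}\phi\T-P)Y\|\leq\eta\|Y\| .
\]
With $\ell=\lceil m/k\rceil$, the products with $\phi\T$ and $\phi$ cost $O(n_V\ell k^\omega)$, and the computation of $X$ costs $\tO((\sigma+\ell)\sigma k^\omega)$. The total is $\tO(\cT+n_Vmk^{\omega-1})$.
\end{proof}

\begin{example}
Taking $Y=\id_n$ gives all $n^2$ entries of $P$, to any accuracy, in $\tO(n_Ek^2+n_V^2k^\omega)$ operations.
\end{example}

\subsection{Principal components}
Let the columns of $Y$ form a mean-centred data set $D$, with sample covariance $S=YY\T/m$. The {\bf principal components} $\PC_r(D;\bA_\bullet)$ of \cite{SHN21} are the lines obtained by maximising $x\T Sx$ over unit vectors $x\in\Gamma$, each orthogonal to its predecessors. On $\Gamma$ we have $x\T Sx=x\T PSPx$. So these lines are spanned by eigenvectors of $PSP|_\Gamma$, taken in the order of its eigenvalues $\lambda_1\geq\cdots\geq\lambda_d$; compare \cite{Rao64,Gol73}. Put $\lambda_0=\infty$ and $\lambda_{d+1}=0$.

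We may subtract the mean from the columns of $\widetilde Y$, since this does not increase its distance to $PY$. The next result says that ordinary principal component analysis of $\widetilde Y$ then solves the constrained problem. It makes no assumption on the size or genericity of $D$.

\begin{corollary}
Let $\widetilde S=\widetilde Y\widetilde Y\T/m$, and let $r\leq d$. The $r$-th largest eigenvalue of $\widetilde S$ is within $3\eta\tr S$ of $\lambda_r$. If $g_r=\min\{\lambda_{r-1}-\lambda_r,\lambda_r-\lambda_{r+1}\}$ is positive, then any corresponding eigenvector makes an angle with $\PC_r(D;\bA_\bullet)$ whose sine is at most $6\eta\tr S/g_r$.
\end{corollary}
\begin{proof}
We have $\|\widetilde S-PSP\|\leq(2\eta+\eta^2)\|Y\|^2/m\leq3\eta\tr S$. The eigenvalues of $PSP$ are $\lambda_1,\ldots,\lambda_d$ followed by zeros, so the first claim is Weyl's inequality. The Davis--Kahan theorem, in the form \cite[Corollary 1]{YWS15}, bounds the sine by $2\|\widetilde S-PSP\|_{\rm op}/g_r$.
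\end{proof}

\section{Lower Bounds}\label{sec:lower}

The following result completes the proof of Theorem (B). If $n_E<n_V$, the lower bound stated there already follows from the size of the output.

\begin{proposition}
Let $n_E\geq n_V$. An algorithm that computes $d$ with error probability at most $1/3$ needs $\Omega(n_Ek^2)$ operations in the worst case. One that solves the problem of Theorem (B) needs $\Omega(n_Ek^2+n_Vmk)$.
\end{proposition}
\begin{proof}
Take a directed cycle on $n_V$ vertices with $n_E-n_V$ additional loops, and put the $k\times k$ identity matrix on every edge. Then $d=k$, and the all-ones vector is a section. Adding $1$ to any single entry of an edge matrix destroys both properties. If the algorithm reads fewer than $n_Ek^2/3$ entries in expectation, then some entry is read with probability less than $1/3$. Changing that entry changes the probability of every set of outputs by less than $1/3$. So the algorithm cannot find $d$ with probability $2/3$ on both inputs. The same argument applies to projection, with $Y$ the all-ones matrix and $\eta$ so small that no output is correct for both inputs. Finally, $\widetilde Y$ has $n_Vmk$ entries.
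\end{proof}

For large $k$, matrix multiplication cannot be avoided.

\begin{proposition}
One instance of the problem of Theorem (B), with $n_V=2q+1$, $\sigma=1$ and $m=k$, computes $q$ independent products of $k\times k$ matrices to any accuracy.
\end{proposition}
\begin{proof}
Attach $q$ paths $\rho\to u_i\to w_i$ to a common root, and let their edges carry $\tau J_i$ and $J_i'$ for a small $\tau>0$. Here $\Gamma=\im\phi$ and $W=\id+O(\tau^2)$. Let $Y$ be the identity at the root and zero elsewhere. Then $PY=\phi W^{-1}$, whose block at $w_i$ is $\tau J'_iJ_i+O(\tau^3)$. Take $\eta=\tau^2$ and divide the output by $\tau$.
\end{proof}

By Sch\"onhage's asymptotic sum inequality \cite{Sch81}, the border rank of $q$ such products is at least $qk^{\omega_*}$, where $\omega_*$ is the infimum of the admissible $\omega$. In this sense the term $n_Vk^\omega$ in Theorem (B) is also best possible. For unbounded $k$ and $m\geq\sigma k$, our upper and lower bounds differ by a factor of at most $\tO(k^{\omega-2})$.

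\section{Exact Explicit Bases}\label{sec:exact}

One would like to take $\eta=0$ in Theorem (A)(2). We have neither proved nor disproved that this is possible. The first obstacle is that the problem contains the computation of arbitrary sparse kernels.

\begin{proposition}\label{prop:universal}
Let $G$ be a matrix with $z$ nonzero entries and no zero row or column. There is a quiver representation with $n_V+n_E=O(z)$ and $k=2$ whose space of sections is carried isomorphically onto $\ker G$ by a coordinate projection.
\end{proposition}
\begin{proof}
Create a vertex with space $\K$ for each column. For a row with nonzero entries $a_1,\ldots,a_l$ in columns $j_1,\ldots,j_l$, add vertices $w_0,\ldots,w_l$ with space $\K$ and vertices $u_1,\ldots,u_l$ with space $\K^2$. Join $u_i$ to $j_i$, $w_{i-1}$ and $w_i$ by edges that send $(x,y)$ to $x$, $y$ and $y+a_ix$ respectively. Put loops with the zero map at $w_0$ and $w_l$. In a section, the value at $w_i$ is the $i$-th partial sum of the row, and the full sum vanishes. Conversely, each vector of $\ker G$ extends uniquely to a section.
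\end{proof}

\begin{remark}
By Proposition \ref{prop:universal}, the bound stated in \cite[\S5.3]{SHN21} would give a basis for the kernel of any sparse matrix in $O(z^2)$ deterministic operations, improving on \cite{EGG07,CK22}. The analysis of the subroutine {\bf ArbReplace} there counts eliminations on matrices with $k$ rows. It does not count the intersections of flow spaces, whose ambient dimension can be of order $n_Vk$, and we do not know how to perform these within the stated bound. This does not affect the correctness of that algorithm.
\end{remark}

The second obstacle is that the saving in \S\ref{sec:couple} depends on approximation. Fix a real positive definite $N\times N$ matrix $B$. A {\bf linear scheme} starts from vectors $y_1,\ldots,y_m$, and at each step either multiplies a known vector by $B$ or forms a linear combination of known vectors. Its steps and coefficients may depend on $B$, but not on the $y_j$.

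\begin{proposition}
Suppose that $B$ has $N$ distinct eigenvalues. Linear schemes can compute $B^{-1}y_1,\ldots,B^{-1}y_m$ to any accuracy with at most $2m+N$ multiplications by $B$. Computing them exactly requires at least $m(N-1)$.
\end{proposition}
\begin{proof}
For the first claim, run the algorithm of Proposition \ref{prop:couple} with $k=1$ and $\Omega=\id$. In its second step, express $B^{-m}$ as a polynomial in $B$ of degree less than $N$.

Now take an exact scheme with $c$ multiplications, and replace $B$ in it by an indeterminate $x$. The list $w$ of results of the multiplications satisfies $w=x(J_1w+J_2y)$, and the output is $J_3w+J_4y$. Here the $J_i$ are scalar matrices, and $J_1$ is strictly triangular of size $c$. So the output is $\Pi(x)y$ for the polynomial matrix $\Pi(x)=J_4+xJ_3(\id-xJ_1)^{-1}J_2$. Taking a Schur complement gives
\[
\det\big(\id-x\Pi(x)\big)=\det\begin{bmatrix}\id-xJ_1&-xJ_2\\-xJ_3&\id-xJ_4\end{bmatrix}.
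\]
This polynomial has degree at most $c+m$, and takes the value $1$ at $x=0$. By exactness, the whole $m\times m$ matrix $\id-x\Pi(x)$ vanishes at each eigenvalue of $B$. So the determinant has $N$ zeros of multiplicity at least $m$, and $c+m\geq mN$.
\end{proof}

An exact algorithm with the bound of Theorem (A)(2) would therefore need an idea beyond linear schemes. We leave its existence open.

\begin{thebibliography}{CGN16}

\bibitem[ABZ26]{ABZ26} A. Amanov, M. van den Berg and J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem[Bin80]{Bin80} D. Bini. Relations between exact and approximate bilinear algorithms. Applications. {\em Calcolo}, 17, 1980.

\bibitem[CEK02]{CEK02} L. Chen, W. Eberly, E. Kaltofen, B. D. Saunders, W. J. Turner and G. Villard. Efficient matrix preconditioners for black box linear algebra. {\em Linear Algebra Appl.}, 343--344, 2002.

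\bibitem[CGN16]{CGN16} J. Curry, R. Ghrist and V. Nanda. Discrete Morse theory for computing cellular sheaf cohomology. {\em Found. Comput. Math.}, 16, 2016.

\bibitem[CK91]{CK91} D. G. Cantor and E. Kaltofen. On fast multiplication of polynomials over arbitrary algebras. {\em Acta Inform.}, 28, 1991.

\bibitem[CK22]{CK22} S. Casacuberta and R. Kyng. Faster sparse matrix inversion and rank computation in finite fields. In {\em Proc. ITCS}, 2022. arXiv:2106.09830.

\bibitem[CKL13]{CKL13} H. Y. Cheung, T. C. Kwok and L. C. Lau. Fast matrix rank algorithms and applications. {\em J. ACM}, 60, 2013.

\bibitem[Cla95]{Cla95} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. {\em J. ACM}, 42, 1995.

\bibitem[DL26]{DL26} T. K. Dey and M. Lesnick. Limit computation over posets via minimal initial functors. arXiv:2601.00209, 2026.

\bibitem[Ebe04]{Ebe04} W. Eberly. Reliable Krylov-based algorithms for matrix null space and rank. In {\em Proc. ISSAC}, 2004.

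\bibitem[EGG07]{EGG07} W. Eberly, M. Giesbrecht, P. Giorgi, A. Storjohann and G. Villard. Faster inversion and other black box matrix computations using efficient block projections. In {\em Proc. ISSAC}, 2007. arXiv:cs/0701188.

\bibitem[EK97]{EK97} W. Eberly and E. Kaltofen. On randomized Lanczos algorithms. In {\em Proc. ISSAC}, 1997.

\bibitem[FS26]{FS26} N. Fischer and J. Schmidt. Preprocessed 3SUM: from reals to integers. arXiv:2610.21961, 2026.

\bibitem[Gol73]{Gol73} G. H. Golub. Some modified matrix eigenvalue problems. {\em SIAM Rev.}, 15, 1973.

\bibitem[IMH82]{IMH82} O. H. Ibarra, S. Moran and R. Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. {\em J. Algorithms}, 3, 1982.

\bibitem[Jam68]{Jam68} A. Jameson. Solution of the equation $AX+XB=C$ by inversion of an $M\times M$ or $N\times N$ matrix. {\em SIAM J. Appl. Math.}, 16, 1968.

\bibitem[Kel26]{Kel26} J. A. Kelner. Solving linear systems in $\widetilde O(mn\log\frac{\kappa}{\epsilon})$ bit operations. arXiv:2609.38101, 2026.

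\bibitem[KS91]{KS91} E. Kaltofen and B. D. Saunders. On Wiedemann's method of solving sparse linear systems. In {\em Proc. AAECC-9}, 1991.

\bibitem[Ope26]{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem[Rao64]{Rao64} C. R. Rao. The use and interpretation of principal component analysis in applied research. {\em Sankhy\=a A}, 26, 1964.

\bibitem[Saa87]{Saa87} Y. Saad. On the Lanczos method for solving symmetric linear systems with several right-hand sides. {\em Math. Comp.}, 48, 1987.

\bibitem[Sch81]{Sch81} A. Sch\"onhage. Partial and total matrix multiplication. {\em SIAM J. Comput.}, 10, 1981.

\bibitem[SHN21]{SHN21} A. Seigal, H. A. Harrington and V. Nanda. Principal components along quiver representations. arXiv:2104.10666, 2021.

\bibitem[SHN24]{SHN24} O. Sumray, H. A. Harrington and V. Nanda. Quiver Laplacians and feature selection. arXiv:2404.06993, 2024.

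\bibitem[Wie86]{Wie86} D. H. Wiedemann. Solving sparse linear equations over finite fields. {\em IEEE Trans. Inform. Theory}, 32, 1986.

\bibitem[YWS15]{YWS15} Y. Yu, T. Wang and R. J. Samworth. A useful variant of the Davis--Kahan theorem for statisticians. {\em Biometrika}, 102, 2015.

\end{thebibliography}

\end{document}
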